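\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The Converse of Osgood's Theorem]{The Converse of Osgood's Existence Theorem in Infinite-Dimensional Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Osgood's Theorem, a vector field on a Banach space has an integral curve through every point if its modulus of continuity $\omega$ satisfies $\int_0^1dr/\omega(r)=\infty$. We show that this condition is necessary in every infinite-dimensional Banach space: if the integral is finite, then there is a bounded autonomous field with modulus $\omega$ whose integral curves cover only a meagre set. Necessity was known, by a theorem of Shkarin, for spaces having a complemented subspace with an unconditional basis. On every infinite-dimensional Banach lattice and on every space containing $c_0$ we find such a field without any integral curve. On every infinite-dimensional superreflexive space we find a H\"older continuous field without any integral curve.
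\end{abstract}

\maketitle

\section{Introduction}
Peano's Existence Theorem is a finite-dimensional result. A continuous differential equation with an unsolvable Cauchy problem was found by Dieudonn\'e \cite{Dieudonne} in $c_0$, by Yorke \cite{Yorke} in Hilbert space, by Cellina \cite{Cellina} in nonreflexive spaces and by Godunov \cite{Godunov75} in all infinite-dimensional Banach spaces. Osgood's Theorem \cite{Osgood}, on the other hand, does not depend on the dimension. If $X$ is a Banach space and $f:X\rightarrow X$ satisfies $\|f(x)-f(y)\|\leq\omega(\|x-y\|)$, where
\begin{align}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty,
\end{align}
then $x'=f(x)$ has a unique solution for every initial value. In $\R^d$ condition (\ref{osgood}) serves only for uniqueness, but in infinite dimension it is also what gives existence.\\

Our subject is the question whether a weaker modulus can suffice for existence. Shkarin \cite{Shkarin} showed that it cannot if $X$ has an infinite-dimensional complemented subspace with an unconditional basis. For such $X$ and each $\omega$ violating (\ref{osgood}) he constructed an equation with modulus $\omega$ in the space variable which has no solution on any interval. His hypothesis excludes classical spaces such as $\ell^\infty$ and $L^\infty(0,1)$, and also all indecomposable spaces, see \cite{GowersMaurey}, \cite{Ferenczi}, \cite{Koszmider}. H\'ajek and Johanis \cite{HajekJohanis} obtained autonomous equations without solutions on every space with an infinite-dimensional separable quotient, but their theorem gives no modulus of continuity. To our knowledge it has remained open whether (\ref{osgood}) is necessary for the solvability of the Cauchy problem in an arbitrary infinite-dimensional space.\\

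We answer this question in the affirmative (Theorem \ref{main}). On every infinite-dimensional Banach space and for every $\omega$ violating (\ref{osgood}) there is a bounded autonomous field with modulus $\omega$ such that the Cauchy problem has no solution, forwards or backwards, for a residual set of initial values. So the threshold for existence is the same in all these spaces. This contrasts with the theorem of Lasota and Yorke \cite{LasotaYorke}, by which the Cauchy problem with a fixed initial value is solvable for a generic continuous right-hand side.

A general space may have very few operators, so the field has to be built from radial fields and fields of rank one. We let these alternate along a sequence of scales tending to $0$. A field of rank one pushes a solution away from the origin if it is too small for the current scale, and a radial field then carries it to the next scale. The total time needed is finite because (\ref{osgood}) fails. It turns out that a solution starting at the origin is never too small. It is therefore never pushed and has a limit direction, which must lie in a decreasing sequence of subspaces with trivial intersection. Pushing small vectors into a new direction is the idea behind Kakutani's map without fixed points \cite{Kakutani}.\\

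One may ask for more, namely for a field with modulus $\omega$ and no integral curve at all. We do not settle this stronger question for all spaces. We obtain such a field, for every $\omega$ violating (\ref{osgood}), if $X$ has an unconditional Schauder decomposition or contains $c_0$. This covers Shkarin's spaces as well as all infinite-dimensional Banach lattices and $C^*$-algebras. On superreflexive spaces, including hereditarily indecomposable ones, we obtain a H\"older continuous field without integral curves. Repeating a singularity at a dense set of times and turning time into a coordinate are familiar devices in this area, cf.\ \cite{Godunov74}, \cite{Shkarin}, \cite{HajekJohanis}.\\

Section \ref{section moduli} collects elementary facts on moduli of continuity. The basic singularity is constructed in Section \ref{section cauchy}, and the converse of Osgood's Theorem follows in Section \ref{section generic}. Sections \ref{section none} and \ref{section lattices} are devoted to fields without integral curves.\\

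All Banach spaces are real, $B(x,r)$ is the open ball, and intervals have positive length. A \emph{solution}, or \emph{integral curve} in the autonomous case, is a $C^1$-function on an interval which satisfies the equation. Throughout, $\chi(s):=\min\{1,(2-s)^+\}$ for $s\geq0$.

\section{Moduli of Continuity and Osgood's Condition}\label{section moduli}
A \emph{modulus} is a continuous, nondecreasing and subadditive function $\omega:[0,\infty)\rightarrow[0,\infty)$ which vanishes exactly at $0$. We say that $f:X\rightarrow X$ \emph{has modulus} $\omega$ if $\|f(x)-f(y)\|\leq\omega(\|x-y\|)$ for all $x,y\in X$.

\begin{theorem}[Osgood]\label{osgood theorem}
Let $X$ be a Banach space and let $f:X\rightarrow X$ have a modulus satisfying (\ref{osgood}). Then for each $x_0\in X$ the problem $x'=f(x)$, $x(0)=x_0$ has a unique solution in a neighbourhood of $0$.
\end{theorem}

\begin{proof}
See \cite[\S3]{Deimling} or \cite{Shkarin}.
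\end{proof}

Let $\omega$ be a modulus violating (\ref{osgood}). Since $\omega(s)\leq(1+s/r)\omega(r)$ for all $r,s>0$, the least concave majorant $\overline{\omega}$ satisfies $\omega\leq\overline{\omega}\leq2\omega$. Thus $\min\{1,\overline{\omega}/2\}$ is a smaller modulus which also violates (\ref{osgood}). In all constructions, and in the auxiliary results leading to them, we may and will therefore assume that
\begin{align*}
\omega\text{ is concave},\qquad\omega\leq1,\qquad T(r):=\int_0^r\frac{ds}{\omega(s)}<\infty.
\end{align*}
Then $T(r)\rightarrow0$ as $r\rightarrow0$, and for $r>0$, $d\geq0$, $c\geq1$ we have
\begin{align}\label{concave}
\omega(r)\min\Big\{1,\frac dr\Big\}\leq\omega(d),\qquad\omega(cd)\leq c\,\omega(d),\qquad r\leq\frac{r}{\omega(r)}\leq T(r).
\end{align}
For a mapping $g$ between normed spaces let
\begin{align*}
[g]_\omega:=\sup_{a\neq b}\frac{\|g(a)-g(b)\|}{\omega(\|a-b\|)},\qquad|g|_\omega:=\|g\|_\infty+[g]_\omega.
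\end{align*}
On $\R\times Y$ we use the norm $|t|+\|y\|$. Bounded Lipschitz mappings have finite norm $|\cdot|_\omega$, and $|\alpha g|_\omega\leq|\alpha|_\omega|g|_\omega$ for scalar-valued $\alpha$. If the sets $\{g_i\neq0\}$ are pairwise disjoint, then
\begin{align}\label{disjoint}
\Big[\sum_ig_i\Big]_\omega\leq2\sup_i\,[g_i]_\omega,
\end{align}
since at most two summands contribute to a given difference. The same holds for Lipschitz constants.

\begin{lemma}\label{radial}
Let $N$ be a norm on a vector space and let $\mu$ be any concave modulus. Let $\varphi:[0,\infty)\rightarrow[0,\infty)$ satisfy $\varphi(0)=0$ and $|\varphi(a)-\varphi(b)|\leq\mu(|a-b|)$. Put $V(x):=\varphi(N(x))\,x/N(x)$ and $V(0):=0$. Then
\begin{align*}
N(V(x)-V(y))\leq3\mu(N(x-y)).
\end{align*}
\end{lemma}

\begin{proof}
This is clear if $x=0$ or $y=0$. Otherwise let $a=N(x)$, $b=N(y)$ and $d=N(x-y)$. Then $N(x/a-y/b)\leq2\min\{1,d/a\}$. Hence the left-hand side is at most $2\mu(a)\min\{1,d/a\}+|\varphi(a)-\varphi(b)|\leq3\mu(d)$.
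\end{proof}

We shall follow solutions by differentiating their norms. Part (i) of the next lemma is a form of the chain rule for the norm, see \cite{Kato} and \cite[Section 4]{ArendtKreuter}.

\begin{lemma}\label{chain}
Let $u$ be a $C^1$-function from a compact interval to a Banach space. Write $u'(t)=c(t)u(t)+\xi(t)$ with $c(t)\in\R$.
\begin{compactenum}[(i)]
\item For each continuous norm $N$ the function $m:=N\circ u$ is Lipschitz continuous and $|m'-cm|\leq N(\xi)$ almost everywhere.
\item If $u$ has no zero and $\|\xi\|\leq M\|u\|$, then $u/\|u\|$ is $2M$-Lipschitz.
\end{compactenum}
\end{lemma}

\begin{proof}
Part (i) follows from $u(t+h)=(1+hc(t))u(t)+h\xi(t)+o(h)$ and the triangle inequality. For (ii) let $m=\|u\|$ and $v=u/m$. As a product of a $C^1$-function and a scalar Lipschitz function, $v$ is the integral of its derivative. Almost everywhere $v'=(\xi-(m'-cm)v)/m$, and so $\|v'\|\leq2M$ by (i).
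\end{proof}

It will be enough to construct time-dependent fields.

\begin{lemma}\label{autonomous}
Let $Y$ be a closed hyperplane of $X$, let $e\in X\setminus Y$ and let $G:\R\times Y\rightarrow Y$ satisfy $|G|_\omega<\infty$. There is a bounded $f:X\rightarrow X$ with modulus $\omega$ such that $te+y$ lies on an integral curve of $f$ if and only if $(t,y)$ lies on the graph of a solution of $x'=G(t,x)$.
\end{lemma}

\begin{proof}
Let $f(te+y):=c\,(e+G(t,y))$. Since $(t,y)\mapsto te+y$ is an isomorphism, (\ref{concave}) shows that $f$ has modulus $\omega$ for small $c>0$. Along an integral curve of $f$ the coordinate $t$ has derivative $c$. So after an affine change of the parameter the integral curves are exactly the graphs of solutions.
\end{proof}

\section{A Cauchy Problem without Solution}\label{section cauchy}
In this section and the next, $Y$ is an infinite-dimensional Banach space. We construct a field on $\R\times Y$ for which no solution starts at $(0,0)$. Since we shall add many such fields, this property has to survive perturbations.

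A \emph{tolerance} is an even continuous function $\eta:\R\rightarrow[0,\infty)$ which is positive on $\R\setminus\{0\}$. A field $g:\R\times Y\rightarrow Y$ is \emph{Lipschitz off} a finite set $F\subset\R$ if for each compact $K\subset\R\setminus F$ the mappings $g(t,\cdot)$, $t\in K$, have a common Lipschitz constant. We call a $C^1$-function $u$ an \emph{$(L,\eta)$-solution for $g$} if
\begin{align*}
\|u'(t)-g(t,u(t))\|\leq L\|u(t)\|+\eta(t)
\end{align*}
on its interval of definition.

\begin{theorem}\label{singularity}
Let $L\geq1$ and $\varepsilon>0$. There exist $g:\R\times Y\rightarrow Y$ and a tolerance $\eta$ such that
\begin{compactenum}[(i)]
\item $|g|_\omega\leq\varepsilon$ and $g$ is Lipschitz off $\{0\}$,
\item $g$ vanishes outside $(0,\varepsilon)\times B(0,\varepsilon)$,
\item there is no $(L,\eta)$-solution $u:[0,b]\rightarrow Y$ for $g$ with $u(0)=0$, for any $b>0$.
\end{compactenum}
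\end{theorem}

We begin with the construction. The space $Y$ contains a basic sequence, see \cite[Theorem 1.a.5]{LT}. The closed spans of its tails are subspaces $Y_1\supsetneq Y_2\supsetneq\dots$ with $\bigcap_kY_k=\{0\}$. Choose $e_k\in Y_k$ with $\dist(e_k,Y_{k+1})=1$ and $\|e_k\|\leq2$. Choose $e_k'\in Y'$ of norm one which vanishes on $Y_{k+1}$ and satisfies $\langle e_k,e_k'\rangle=1$. Put
\begin{align*}
Q_kx:=x-\langle x,e_k'\rangle e_k.
\end{align*}
Then $Q_ke_k=0$, $\|Q_k\|\leq3$ and $\|x-Q_kx\|\leq2\dist(x,Y_{k+1})$. With $\lambda_k:=1000^{-k}$ define the norms
\begin{align*}
N_k(x):=\max\{\|x\|,\lambda_k^{-1}\dist(x,Y_{k+1})\},
\end{align*}
which satisfy $\|x\|\leq N_k(x)\leq\lambda_k^{-1}\|x\|$.

Fix $0<\tau<\varepsilon$ with $L\tau\leq10^{-4}$. Let $t_k:=\tau\lambda_k$ and let $s_k$ be the midpoint of $[t_{k+1},t_k]$. Choose Lipschitz functions $\alpha_k,\beta_k:\R\rightarrow[0,\infty)$ with integral $1$, supported in $[t_{k+1},s_k]$ and $[s_k,t_k]$ respectively. For numbers $0<\delta_k\leq R_k\leq1$, to be fixed in a moment, let
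\begin{align*}
\varphi_k(s)&:=\min\Big\{\omega(s),\ \frac{\omega(\delta_k)}{\delta_k}s,\ \omega(R_k)\chi\Big(\frac{s}{R_k}\Big)\Big\},\\
V_k(x)&:=\varphi_k(N_k(x))\frac{x}{N_k(x)},\qquad V_k(0):=0,\\
W_k(x)&:=4R_k\,\chi\Big(\frac{8\|Q_kx\|}{R_k}\Big)e_k,\\
g_k(t,x)&:=2T(R_k)\alpha_k(t)V_k(x)+\beta_k(t)W_k(x).
\end{align*}
Note that $\varphi_k=\omega$ on $[\delta_k,R_k]$ and $\varphi_k=0$ on $[2R_k,\infty)$.

The minimum of the first two terms in $\varphi_k$ is concave, nondecreasing, Lipschitz continuous and at most $\omega$. Together with (\ref{concave}) for the third term, this shows that $\varphi_k$ is Lipschitz continuous and $[\varphi_k]_\omega\leq1$. By Lemma \ref{radial} the field $V_k$ is Lipschitz continuous and $|V_k|_\omega\leq1+3/\lambda_k$. Moreover $\|W_k\|_\infty\leq8R_k$ and $\|W_k(x)-W_k(y)\|\leq192\min\{R_k,\|x-y\|\}$, so $|W_k|_\omega\leq200\,T(R_k)$ by (\ref{concave}). Hence
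\begin{align*}
|g_k|_\omega\leq C_kT(R_k),
\end{align*}
where $C_k$ depends on neither $R_k$ nor $\delta_k$. Starting from $R_0:=1$, we can thus choose $R_k\leq R_{k-1}$ recursively such that
\begin{align}\label{choice}
C_kT(R_k)\leq\min\{2^{-k}\varepsilon,R_{k-1}\}.
\end{align}
Finally put $\delta_k:=R_{k+1}/60$ and $g:=\sum_{k\geq1}g_k$. Let $\eta$ be a tolerance with $\eta\leq\delta_k$ on $[t_{k+1},t_k]$ for all $k$.\\

In the next two lemmas $u:[0,b]\rightarrow Y$ is an $(L,\eta)$-solution for $g$ with $u(0)=0$, and $k$ is any index with $t_k\leq b$. We write $\xi:=u'-g(\cdot,u)$, and $v:=u/\|u\|$ wherever $u\neq0$.

\begin{lemma}\label{first pass}
We have
\begin{align}\label{apriori}
N_k(u(s_k))\leq3R_k,\qquad\int_{s_k}^{t_k}\|\xi(t)\|\,dt\leq\lambda_kR_k
\end{align}
and
\begin{align}\label{large}
\|u(t_k)\|\geq R_k/30,\qquad\dist(v(t_k),Y_k)\leq120\lambda_k.
\end{align}
\end{lemma}

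\begin{proof}
For $0\leq t\leq t_{k+1}$ we have $\eta(t)\leq R_k$, and $\|g(t,\cdot)\|_\infty\leq R_k$ by (\ref{choice}). Gronwall's Lemma gives $\|u(t_{k+1})\|\leq2R_kt_{k+1}e^{L\tau}\leq\lambda_kR_k$. Thus $m:=N_k\circ u$ satisfies $m(t_{k+1})\leq R_k$. At those points of $[t_{k+1},s_k]$ where $m\geq2R_k$ we have $g(t,u(t))=0$ and $\eta\leq m$. By Lemma \ref{chain} we get $m'\leq2L\lambda_k^{-1}m$ at almost all of these points. The interval is shorter than $\tau\lambda_k$, so $m(s_k)\leq2R_ke^{2L\tau}\leq3R_k$.

On $[s_k,t_k]$ Gronwall's Lemma now yields $\|u\|\leq(3+8+1)R_ke^{L\tau}\leq13R_k$. Hence the integral in (\ref{apriori}) is at most $14LR_k\tau\lambda_k\leq\lambda_kR_k$. It follows that
\begin{align}\label{push}
u(t_k)=u(s_k)+\theta e_k+w\quad\text{with }\theta\in[0,4R_k],\ \|w\|\leq\lambda_kR_k.
\end{align}
Since $(Q_ku)'=Q_k\xi$ on $[s_k,t_k]$, we also have
\begin{align}\label{memory}
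\|Q_ku(t)-Q_ku(s)\|\leq3\lambda_kR_k\qquad(s,t\in[s_k,t_k]).
\end{align}
If $\|Q_ku\|\leq R_k/8$ on all of $[s_k,t_k]$, then $\theta=4R_k$ and $\|u(t_k)\|\geq(4-3-\lambda_k)R_k$. Otherwise (\ref{memory}) gives $\|Q_ku(t_k)\|\geq R_k/10$. In both cases $\|u(t_k)\|\geq R_k/30$. Finally $e_k\in Y_k$ and $Y_{k+1}\subset Y_k$. So (\ref{apriori}) and (\ref{push}) give $\dist(u(t_k),Y_k)\leq4\lambda_kR_k$, and (\ref{large}) follows.
\end{proof}

We now go through $[t_{k+1},t_k]$ once more, using what Lemma \ref{first pass} says about the preceding interval. This will show that $W_k$ does not act on $u$ at all.

\begin{lemma}\label{second pass}
On $[t_{k+1},t_k]$ the function $u$ has no zero and $v$ is $4L$-Lipschitz.
\end{lemma}

\begin{proof}
Let $m:=\|u\|$. By (\ref{large}) for the index $k+1$,
\begin{align*}
m(t_{k+1})\geq2\delta_k,\qquad\dist(v(t_{k+1}),Y_{k+1})\leq\lambda_k/2.
\end{align*}
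On $[t_{k+1},s_k]$ the vector $g(t,u(t))$ is a nonnegative multiple of $u(t)$. As long as $m\geq\delta_k$ we have $\|\xi\|\leq2Lm$ and hence $m'\geq-2Lm$ almost everywhere. Since $2e^{-2L\tau}>1$, it follows that $m>\delta_k$ on the whole of $[t_{k+1},s_k]$. By Lemma \ref{chain} the function $v$ is $4L$-Lipschitz there. Consequently
\begin{align*}
\dist(v,Y_{k+1})\leq\lambda_k/2+4L\tau\lambda_k\leq\lambda_k,
\end{align*}
that is, $N_k\circ u=m$ on $[t_{k+1},s_k]$. Lemma \ref{chain} now gives
\begin{align*}
m'\geq2T(R_k)\alpha_k\varphi_k(m)-2Lm.
\end{align*}
Suppose that $m<R_k$ on all of $[t_{k+1},s_k]$. Then $\varphi_k(m)=\omega(m)$, and by (\ref{concave})
\begin{align*}
(T\circ m)'=\frac{m'}{\omega(m)}\geq2T(R_k)\alpha_k-2LT(R_k).
\end{align*}
Integration yields $T(m(s_k))\geq(2-2L\tau)T(R_k)>T(R_k)$, a contradiction. So $m\geq R_k$ at some point of the interval, and $m(s_k)\geq R_ke^{-2L\tau}\geq R_k/2$.

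By (\ref{apriori}) we have $\|u(s_k)-Q_ku(s_k)\|\leq6\lambda_kR_k$. With (\ref{memory}) we obtain
\begin{align*}
\|Q_ku(t)\|\geq R_k/2-9\lambda_kR_k>R_k/4\qquad(t\in[s_k,t_k]).
\end{align*}
Thus on $[s_k,t_k]$ we have $g(t,u(t))=0$ and $m\geq R_k/12\geq\delta_k$. It follows that $\|u'\|\leq2L\|u\|$, and $v$ is $4L$-Lipschitz on this interval as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singularity}]
The field $g$ satisfies (i) by (\ref{choice}), and it vanishes for $t\notin(0,\varepsilon)$. Suppose that $u$ is as in (iii). By Lemma \ref{second pass} the function $v$ is $4L$-Lipschitz on some interval $(0,t_{k_0}]$. So it converges to a unit vector $v_0$ as $t\downarrow0$. For each $j$ we get from (\ref{large}) that
\begin{align*}
\dist(v_0,Y_j)=\lim_{k\rightarrow\infty}\dist(v(t_k),Y_j)\leq\lim_{k\rightarrow\infty}\dist(v(t_k),Y_k)=0.
\end{align*}
Hence $v_0\in\bigcap_jY_j=\{0\}$, which is absurd.

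It remains to localize in space. Let $\psi(x):=\chi(2\|x\|/\varepsilon)$. Carry out the construction with $\varepsilon/|\psi|_\omega$ in place of $\varepsilon$ and multiply the resulting field by $\psi$. Then (i) and (ii) hold. So does (iii), since $u(0)=0$ implies $\psi(u(t))=1$ for small $t$.
\end{proof}

\section{Nonexistence for Generic Initial Values}\label{section generic}
We can now state the main result.

\begin{theorem}\label{main}
Let $X$ be an infinite-dimensional Banach space and let $\omega$ be an arbitrary modulus. The following assertions are equivalent.
\begin{compactenum}[(i)]
\item $\int_0^1dr/\omega(r)=\infty$.
\item For each $f:X\rightarrow X$ with modulus $\omega$, every point of $X$ lies on an integral curve of $f$.
\item For each bounded $f:X\rightarrow X$ with modulus $\omega$, the union of all integral curves of $f$ is not meagre in $X$.
\end{compactenum}
\end{theorem}

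For the proof we steer open sets of initial values into the singularity of Theorem \ref{singularity}. The steering fields will be needed again later, so we describe them in some generality.

Let $r_k:=2^{-k}$. Then $\sum_{k\geq1}r_k/\omega(r_k)\leq2T(1)<\infty$. Hence there are numbers $M_k\geq1$ with $M_k\rightarrow\infty$ such that $\ell_k:=M_kr_k/\omega(r_k)$ is summable. The intervals
\begin{align*}
J_k:=\Big[-\sum_{i\geq k}\ell_i,\ -\sum_{i>k}\ell_i\Big]
\end{align*}
are consecutive, have length $\ell_k\geq r_k$ and accumulate at $0$ from the left. Let $a_k$ be the symmetric tent function with support $J_k$ and height $4/\ell_k$, so that $\int a_k=2$. Fix a tolerance $\eta_0$ with $\eta_0\leq r_k$ on $J_k$ for all $k$.

A sequence of mappings $h_k:Y\rightarrow Y$ is called \emph{admissible} if
\begin{align*}
\|h_k\|_\infty\leq Cr_k\quad\text{and}\quad[h_k]_\omega\leq Cr_k/\omega(r_k)
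\end{align*}
for some $C$ and all $k$. By (\ref{concave}), the second bound follows from the first, with another constant, if the $h_k$ have a common Lipschitz constant. Given an admissible sequence we write
\begin{align*}
H_n(t,x):=\sum_{k\geq n}a_k(t)h_k(x).
\end{align*}

\begin{lemma}\label{small}
If $(h_k)$ is admissible, then $|H_n|_\omega\rightarrow0$ as $n\rightarrow\infty$.
\end{lemma}

\begin{proof}
The $k$-th summand is bounded by $4Cr_k/\ell_k\leq4C/M_k$. Further, we have $a_k(t)[h_k]_\omega\leq4C/M_k$ and
\begin{align*}
|a_k(t)-a_k(s)|\,\|h_k\|_\infty\leq\frac{8C}{M_k}\,\omega(r_k)\min\Big\{1,\frac{|t-s|}{\ell_k}\Big\}\leq\frac{8C}{M_k}\,\omega(|t-s|).
\end{align*}
Now apply (\ref{disjoint}).
\end{proof}

\begin{lemma}\label{collapse}
Let $L\geq0$ and let $n$ be such that $L\ell_k\leq1/8$ for all $k\geq n$. Let $s\in J_n$ and let $m:[s,0]\rightarrow[0,\infty)$ be Lipschitz continuous with $m(s)\leq r_n/8$. Assume that
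\begin{align*}
m'(t)\leq-a_k(t)m(t)+Lr_k
\end{align*}
for all $k\geq n$ and almost all $t\in J_k\cap[s,0]$ with $m(t)\leq r_k$. Then $m(0)=0$.
\end{lemma}

\begin{proof}
As long as $m\leq r_k$, the function $m$ increases by at most $r_k/8$ on $J_k$. In particular $m\leq r_n/4=r_{n+1}/2$ at the right end of $J_n$. Let $k>n$ and suppose that $m\leq r_k/2$ at the left end of $J_k$. Then $m<r_k$ on $J_k$, and at the right end we get $m\leq e^{-2}r_k/2+r_k/8\leq r_{k+1}/2$. The claim follows by induction and continuity.
\end{proof}

\begin{proposition}\label{trap}
Let $L\geq1$ and $\varepsilon>0$. There exist $\gamma:\R\times Y\rightarrow Y$, a tolerance $\eta$ and a nonempty open set $U\subset(-\varepsilon,0)\times B(0,\varepsilon)$ such that
\begin{compactenum}[(i)]
\item $|\gamma|_\omega\leq\varepsilon$ and $\gamma$ is Lipschitz off $\{0\}$,
\item $\gamma$ vanishes outside $(-\varepsilon,\varepsilon)\times B(0,\varepsilon)$,
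\item there is no $(L,\eta)$-solution $u:[s,\varepsilon]\rightarrow Y$ for $\gamma$ with $(s,u(s))\in U$.
\end{compactenum}
\end{proposition}

\begin{proof}
Take $g$ and $\eta$ from Theorem \ref{singularity} for $L$ and $\varepsilon/2$. We may assume that $\eta\leq\eta_0$. The mappings $h_k(x):=\chi(\|x\|/r_k)x$ are bounded by $2r_k$ and $6$-Lipschitz by Lemma \ref{radial}, so they are admissible. Let
\begin{align*}
\gamma:=g-H_n,\qquad U:=(\operatorname{int}J_n)\times B(0,r_n/8).
\end{align*}
For large $n$ we have (i), (ii), the inclusion for $U$, and $(L+1)\ell_k\leq1/8$ for all $k\geq n$. Suppose that $u$ is as in (iii) and let $m:=\|u\|$. If $t\in J_k$ and $m(t)\leq r_k$, then $\gamma(t,u(t))=-a_k(t)u(t)$. By Lemma \ref{chain} we have $m'\leq-a_km+(L+1)r_k$ for almost all such $t$. Lemma \ref{collapse} gives $u(0)=0$. Since $\gamma=g$ for $t\geq0$, this contradicts Theorem \ref{singularity}.
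\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is Theorem \ref{osgood theorem}, and (ii)$\Rightarrow$(iii) is Baire's Theorem. Assume that (i) fails, and let $Y$ be a closed hyperplane of $X$. By Lemma \ref{autonomous} it suffices to find $G:\R\times Y\rightarrow Y$ with $|G|_\omega<\infty$ such that the graphs of the solutions of $x'=G(t,x)$ cover a meagre subset of $\R\times Y$.\\

\emph{Construction of $G$.} Let $(I_j,\sigma_j)_{j\geq1}$ be a sequence in which each pair of an open interval with rational end points and a sign $\pm1$ occurs infinitely often. We define times $p_j$, tolerances $\eta_j$ and continuous fields $G_j$ recursively, such that $\|G_j\|_\infty\leq\sum_{i\leq j}2^{-i-3}$ and $G_j$ is Lipschitz off $\{p_1,\dots,p_j\}$. Let $G_0:=0$.

In step $j$ choose a compact interval $K_j\subset I_j\setminus\{p_1,\dots,p_{j-1}\}$. Let $L_j\geq1$ be a common Lipschitz constant of $G_{j-1}(t,\cdot)$, $t\in K_j$. Shrinking $K_j$, we may assume that its length is at most $1/(2L_j)$. Let $p_j$ be its midpoint, and let $Z_j$ be a maximal subset of $Y$ with mutual distances at least $2^{-j}$. For $z\in Z_j$ let $c_z$ be the solution of
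\begin{align*}
c_z'=G_{j-1}(t,c_z)\text{ on }K_j,\qquad c_z(p_j)=z,
\end{align*}
extended to $\R$ continuously by constants. These functions are $\frac18$-Lipschitz, and by Gronwall's Lemma
\begin{align}\label{separated}
\|c_z(t)-c_{\tilde z}(t)\|\geq2^{-j-1}\qquad(z\neq\tilde z,\ t\in\R).
\end{align}
Choose $0<\varepsilon_j\leq2^{-j-3}$ such that $[p_j-\varepsilon_j,p_j+\varepsilon_j]\subset K_j$ and
\begin{align}\label{tolerated}
\varepsilon_j\leq2^{-j}\eta_i(t-p_i)\qquad(t\in K_j,\ 1\leq i<j).
\end{align}
Take $\gamma_j,\eta_j,U_j$ from Proposition \ref{trap} for $L_j$ and $\varepsilon_j$, and put
\begin{align*}
G_j(t,x):=G_{j-1}(t,x)+\sigma_j\sum_{z\in Z_j}\gamma_j\big(\sigma_j(t-p_j),x-c_z(t)\big).
\end{align*}
By (\ref{separated}) at most one summand is nonzero at each point. Hence (\ref{concave}) and (\ref{disjoint}) give $\|G_j-G_{j-1}\|_\infty\leq\varepsilon_j$ and $[G_j-G_{j-1}]_\omega\leq4\varepsilon_j$, and $G_j$ is Lipschitz off $\{p_1,\dots,p_j\}$.

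The limit $G:=\lim_jG_j$ satisfies $\|G\|_\infty\leq1/8$ and $[G]_\omega\leq1/2$. Since $G_j-G_{j-1}$ vanishes for $t\notin K_j$, we obtain from (\ref{tolerated}) that
\begin{align}\label{rest}
\|G(t,x)-G_j(t,x)\|\leq\eta_j(t-p_j)\qquad(t\in\R,\ x\in Y,\ j\geq1).
\end{align}

\emph{The graphs cover a meagre set.} For $n\in\N$ and $\sigma=\pm1$ let $S_{n,\sigma}$ be the set of all $(t,y)$ for which $x'=G(\cdot,x)$ has a solution with $x(t)=y$ on the closed interval with end points $t$ and $t+\sigma/n$. Every graph is contained in the union of these sets. We show that each of them is nowhere dense.

Let $j$ satisfy $\sigma_j=\sigma$ and $2\varepsilon_j\leq1/n$, and let $z\in Z_j$. The set
\begin{align*}
O_{j,z}:=\big\{\big(p_j+\sigma s,\ y+c_z(p_j+\sigma s)\big):(s,y)\in U_j\big\}
\end{align*}
is nonempty, open and contained in $I_j\times B(z,2\varepsilon_j)$. Suppose that it meets $S_{n,\sigma}$, and let $x$ be a corresponding solution. Then
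\begin{align*}
u(t):=x(p_j+\sigma t)-c_z(p_j+\sigma t)
\end{align*}
is defined on an interval $[s,\varepsilon_j]$ with $(s,u(s))\in U_j$. Since $\|u'\|\leq1/4$, we have $\|u\|\leq2\varepsilon_j$ there. By (\ref{separated}) the summands of $G_j-G_{j-1}$ belonging to $\tilde z\neq z$ vanish along this part of $x$. Together with (\ref{rest}) and the choice of $L_j$, this shows that $u$ is an $(L_j,\eta_j)$-solution for $\gamma_j$. This is impossible, so $O_{j,z}\cap S_{n,\sigma}=\emptyset$.

By maximality, every point of $Y$ has distance less than $2^{-j}$ from some $z\in Z_j$. Each pair $(I_j,\sigma_j)$ occurs infinitely often. Hence every nonempty open subset of $\R\times Y$ contains one of the above sets $O_{j,z}$, and $S_{n,\sigma}$ is nowhere dense.
\end{proof}

\begin{example}
Let $\beta>0$ and let $\omega$ be a modulus with
\begin{align*}
\omega(r)=r\log\tfrac1r\,\big(\log\log\tfrac1r\big)^\beta
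\end{align*}
for small $r$. For $\beta\leq1$ all Cauchy problems with modulus $\omega$ are solvable. For $\beta>1$ every infinite-dimensional Banach space carries a bounded field with modulus $\omega$ for which the generic Cauchy problem is unsolvable. This field is H\"older continuous with every exponent less than $1$.
\end{example}

\section{Vector Fields without Integral Curves}\label{section none}
The balls used in the last proof leave gaps between them. To exclude all solutions we now contract towards an increasing sequence of subspaces instead.

Let $E_1\subset E_2\subset\dots$ be proper closed subspaces of a Banach space $Y$ with dense union, and write $d_n(x):=\dist(x,E_n)$. A \emph{truncation} for this sequence is a bounded mapping $h:Y\rightarrow Y$ such that
\begin{align*}
h(x)-x\in E_n\quad\text{whenever }d_n(x)\leq1.
\end{align*}

\begin{proposition}\label{criterion}
Let $h$ be a truncation such that the mappings $h_k(x):=r_kh(x/r_k)$ are admissible. Then there is $G:\R\times Y\rightarrow Y$ with $|G|_\omega<\infty$ such that $x'=G(t,x)$ has no solution on any interval.
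\end{proposition}

\begin{proof}
By Baire's Theorem there is $z\in Y\setminus\bigcup_nE_n$. Let $(I_j)_{j\geq1}$ enumerate the open intervals with rational end points. Starting from $G_0:=0$ we define
\begin{align*}
G_j(t,x):=G_{j-1}(t,x)-H_{n_j}\big(t-p_j,x-\zeta_j^-(t)z\big)+H_{n_j}\big(p_j-t,x-\zeta_j^+(t)z\big),
\end{align*}
where $p_j\in\R$, $n_j\in\N$ and the bounded Lipschitz functions $\zeta_j^\pm:\R\rightarrow\R$ are chosen as follows.

Let $K_j\subset I_j\setminus\{p_1,\dots,p_{j-1}\}$ be a compact interval and let $p_j$ be its midpoint. For $t\in K_j$ only finitely many of the terms $a_kh_k$ contribute to $G_{j-1}$. If we replace $h_k$ by the identity in each of them, we obtain a field $A_j(t)x+B_j(t)z$ with continuous $A_j,B_j:K_j\rightarrow\R$. Recall that $h_k(y)-y\in E_n$ if $d_n(y)\leq r_k$. So there is $\rho_j>0$ such that for all $n$ and all $t\in K_j$
\begin{align}\label{linear}
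G_{j-1}(t,x)-A_j(t)x-B_j(t)z\in E_n\quad\text{if }d_n(x)\leq\rho_j\text{ and }d_n(z)\leq\rho_j.
\end{align}
Let $\zeta_j^\pm$ be the solutions of $\zeta'=A_j\zeta+B_j$ on $K_j$ with $\zeta_j^-(p_j)=0$ and $\zeta_j^+(p_j)=1$, extended to $\R$ continuously by constants. By Lemma \ref{small} we can take $n_j$ so large that $p_j\pm J_k\subset K_j$ for $k\geq n_j$, that $|G_j-G_{j-1}|_\omega\leq2^{-j}$ and that
\begin{align*}
\|G_j-G_{j-1}\|_\infty\leq2^{-j}\eta_0(t-p_i)\qquad(t\in K_j,\ 1\leq i<j).
\end{align*}
Then $G:=\lim_jG_j$ satisfies $|G|_\omega\leq1$ and $\|G(t,x)-G_j(t,x)\|\leq\eta_0(t-p_j)$ for all $j\geq1$.

Suppose that $x$ is a solution. Its interval contains some $K_j$. Let $L:=1+\max|A_j|$, choose $\nu\geq n_j$ with $L\ell_k\leq1/8$ for $k\geq\nu$, and fix $s\in J_\nu$. The functions $d_n$ decrease to $0$, uniformly on compact sets. So there is $n$ such that for all $t\in K_j$
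\begin{align*}
d_n(x(t))\leq\rho_j,\qquad d_n(z)\leq\rho_j,\qquad d_n\big(x(t)-\zeta_j^\pm(t)z\big)\leq r_\nu/8.
\end{align*}
Let $\pi:Y\rightarrow Y/E_n$ be the quotient map, and for $t\in[s,0]$ put
\begin{align*}
w_\pm(t):=\pi\big(x(p_j\mp t)-\zeta_j^\pm(p_j\mp t)z\big).
\end{align*}
If $t\in J_k$ and $\|w_\pm(t)\|\leq r_k$, then (\ref{linear}) and the equation for $\zeta_j^\pm$ give
\begin{align*}
\big\|w_\pm'(t)+a_k(t)w_\pm(t)\pm A_j(p_j\mp t)w_\pm(t)\big\|\leq\eta_0(t)\leq r_k.
\end{align*}
By Lemma \ref{chain} the functions $\|w_\pm\|$ satisfy the assumptions of Lemma \ref{collapse}, with $\nu$ in place of $n$. Hence $w_-(0)=w_+(0)=0$. This means that $x(p_j)\in E_n$ and $x(p_j)-z\in E_n$, contradicting $z\notin E_n$.
\end{proof}

An \emph{unconditional Schauder decomposition} of $X$ is a sequence $(P_i)_{i\geq1}$ of nonzero bounded projections with $P_iP_j=0$ for $i\neq j$ such that $x=\sum_iP_ix$ unconditionally for all $x\in X$. The ranges may be infinite-dimensional. In particular, the spaces considered by Shkarin have such a decomposition.

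\begin{theorem}\label{unconditional}
Let $X$ have an unconditional Schauder decomposition and let $\omega$ be a modulus violating (\ref{osgood}). Then there is a bounded $f:X\rightarrow X$ with modulus $\omega$ which has no integral curve.
\end{theorem}

\begin{proof}
Replacing $P_1X$ by one of its closed hyperplanes, we obtain a closed hyperplane $Y$ of $X$ with an unconditional Schauder decomposition, again denoted by $(P_i)$. After an equivalent renorming we have $\|\sum_i\mu_iP_ix\|\leq\sup_i|\mu_i|\,\|x\|$ for all bounded real sequences $(\mu_i)$. Let $E_n:=(P_1+\dots+P_n)Y$ and $E_0:=\{0\}$. Then $d_n(x)=\|\sum_{i>n}P_ix\|$. Define
\begin{align*}
h(x):=\sum_{i\geq1}\chi(d_{i-1}(x))P_ix.
\end{align*}
If $d_n(x)\leq1$, then the coefficients with $i>n$ equal $1$, and so $h(x)-x\in E_n$. Let $\nu(x)$ be the least $n\geq0$ with $d_n(x)<2$. The coefficients with $i\leq\nu(x)$ vanish, whence $\|h(x)\|\leq2$. If $\nu(x)\leq\nu(y)$, then
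\begin{align*}
h(x)-h(y)=\sum_{i>\nu(x)}\big(\chi(d_{i-1}(x))-\chi(d_{i-1}(y))\big)P_ix+\sum_{i\geq1}\chi(d_{i-1}(y))P_i(x-y)
\end{align*}
has norm at most $3\|x-y\|$. Thus $h$ is a Lipschitz continuous truncation. Proposition \ref{criterion} and Lemma \ref{autonomous} give the result.
\end{proof}

In uniformly convex spaces, nearest points can take the place of the projections. We need the following renorming theorem.

\begin{theorem}[Pisier]\label{pisier}
Each superreflexive space has an equivalent norm such that, for some $q\in[2,\infty)$ and $c>0$,
\begin{align}\label{convex}
\Big\|\frac{x+y}{2}\Big\|^q+c\|x-y\|^q\leq\frac{\|x\|^q+\|y\|^q}{2}\quad\text{for all }x,y.
\end{align}
\end{theorem}

\begin{proof}
See \cite{Pisier}.
\end{proof}

\begin{theorem}\label{superreflexive}
Let $X$ be an infinite-dimensional superreflexive space and let $q$ be as in Theorem \ref{pisier}. Then there is a bounded field $f:X\rightarrow X$, H\"older continuous with exponent $1/q$, which has no integral curve.
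\end{theorem}

\begin{proof}
Let $Y$ be a closed hyperplane of $X$, with a norm satisfying (\ref{convex}). The tails of a basic sequence in $Y'$ span a decreasing sequence of nonzero closed subspaces with trivial intersection. Since $Y$ is reflexive, their annihilators $E_n\subset Y$ are proper closed subspaces with dense union.

Let $S_nx$ be the element of least norm in $x+E_n$, so that $\|S_nx\|=d_n(x)$. If $a\in x+E_n$, then the midpoint of $a$ and $S_nx$ has norm at least $d_n(x)$. So (\ref{convex}) gives $2c\|a-S_nx\|^q\leq\|a\|^q-d_n(x)^q$. Hence there is $C=C(c,q)$ with
\begin{align}\label{nearest}
\|a-S_nx\|\leq C\big(\|a\|-d_n(x)\big)^{1/q}\qquad(a\in x+E_n,\ \|a\|\leq3).
\end{align}
For $s>0$ let $n(x,s):=\min\{n\geq1:d_n(x)\leq s\}$ and $D_x(s):=d_{n(x,s)}(x)$. The function $D_x$ is nondecreasing and $0\leq D_x(s)\leq s$. Define
\begin{align*}
h(x):=\int_1^2S_{n(x,s)}x\,ds,
\end{align*}
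where the integrand is a step function of norm at most $2$. If $d_n(x)\leq1$, then $n(x,s)\leq n$ for all $s\in[1,2]$, and so $h(x)-x\in E_n$. Thus $h$ is a truncation.

Let $\delta:=\|x-y\|\leq1/2$ and $s\in[1,2]$. The index $p:=\max\{n(x,s),n(y,s)\}$ is at most $n(x,s-\delta)$, whence $d_p(x)\geq D_x(s-\delta)$. By (\ref{nearest})
\begin{align*}
\|S_{n(x,s)}x-S_px\|\leq C\big(D_x(s)-D_x(s-\delta)\big)^{1/q},
\end{align*}
and the same holds for $y$. Next, $a:=S_py+x-y$ lies in $x+E_p$ and has norm at most $d_p(x)+2\delta\leq3$. So (\ref{nearest}) also gives $\|S_px-S_py\|\leq\delta+C(2\delta)^{1/q}$. Finally
\begin{align*}
\int_1^2\big(D_x(s)-D_x(s-\delta)\big)\,ds\leq\int_{2-\delta}^2D_x(s)\,ds\leq2\delta.
\end{align*}
By Jensen's inequality we conclude that $\|h(x)-h(y)\|\leq\delta+3C(2\delta)^{1/q}$.

Since $h$ is bounded, it is H\"older continuous with exponent $1/q$ on $Y$. Therefore the mappings $r_kh(\cdot/r_k)$ are admissible for $\omega(r)=\min\{1,r^{1/q}\}$, which violates (\ref{osgood}). Apply Proposition \ref{criterion} and Lemma \ref{autonomous}.
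\end{proof}

\begin{example}
Ferenczi's space \cite{Ferenczi} is uniformly convex and hereditarily indecomposable. It contains no unconditional basic sequence, yet it carries a H\"older continuous field without integral curves.
\end{example}

\section{Spaces Containing $c_0$ and Banach Lattices}\label{section lattices}
A copy of $c_0$ in a nonseparable space need not be complemented, and then its coordinate functionals only extend to a mapping into $\ell^\infty$. We compensate for this by using the limit superior of the coordinates, which is constant along solutions if the field takes values in $c_0$.

\begin{theorem}\label{c0}
Let $X$ contain an isomorphic copy of $c_0$ and let $\omega$ be a modulus violating (\ref{osgood}). Then there is a bounded $f:X\rightarrow X$ with modulus $\omega$ which has no integral curve.
\end{theorem}

\begin{lemma}\label{barrier}
For each $\varepsilon>0$ there is $F:\R\times\ell^\infty\rightarrow c_0$ with $|F|_\omega\leq\varepsilon$ such that $y'=F(t,y)$ has no $\ell^\infty$-valued solution on an open interval containing $0$.
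\end{lemma}

\begin{proof}
For $y\in\ell^\infty$ let $\Lambda(y):=\limsup_iy_i$ and
\begin{align*}
p_{l,i}(y):=\Big(\Lambda(y)-\max_{l\leq j\leq i}y_j\Big)^+\quad(i\geq l),\qquad p_{l,i}(y):=\infty\quad(i<l).
\end{align*}
For fixed $l$ and $y$ we have $p_{l,i}(y)\rightarrow0$ as $i\rightarrow\infty$. Hence
\begin{align*}
h_k^-(y)_i:=\min\big\{r_k,(y_i+2^{-i}-\Lambda(y))^+\big\},\qquad h_k^+(y)_i:=\min\{r_k,p_{k,i}(y)\}
\end{align*}
define mappings $h_k^\pm:\ell^\infty\rightarrow c_0$. They are $2$-Lipschitz and bounded by $r_k$, so both sequences are admissible. Let $H_n^\pm$ be the associated fields and put
\begin{align*}
F(t,y):=-H_n^-(t,y)-H_n^+(-t,y),
\end{align*}
where $n$ is so large that $|F|_\omega\leq\varepsilon$. Suppose that $y$ is a solution near $0$. Since $y'$ has values in $c_0$, the number $\Lambda:=\Lambda(y(t))$ does not depend on $t$.

First choose $\nu\geq n$ and $s\in J_\nu$ such that $y$ is defined on $[s,0]$. For all large $i$ the function $m(t):=(y_i(t)+2^{-i}-\Lambda)^+$ satisfies $m(s)\leq r_\nu/8$. Moreover $m'=-a_km$ at almost all points of $J_k\cap[s,0]$ where $m\leq r_k$. Lemma \ref{collapse} gives $m(0)=0$. Thus
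\begin{align}\label{below}
y_i(0)<\Lambda\quad\text{for all }i\geq l
\end{align}
with a suitable $l\in\N$.

Now choose $\nu\geq\max\{n,l\}$ and $s\in J_\nu$ such that $\tilde y(t):=y(-t)$ is defined on $[s,0]$. Take $i\geq l$ so large that $m(t):=p_{l,i}(\tilde y(t))$ satisfies $m(s)\leq r_\nu/8$. For $k\geq\nu$ and $l\leq j\leq i$ we have $p_{k,j}\geq p_{l,i}$. So on $J_k\cap[s,0]$
\begin{align*}
\tilde y_j'=a_k\,h_k^+(\tilde y)_j\geq a_k\min\{r_k,m\}\qquad(l\leq j\leq i).
\end{align*}
It follows that $m'\leq-a_km$ at almost all points of $J_k\cap[s,0]$ where $m\leq r_k$. By Lemma \ref{collapse} we get $m(0)=0$, that is, $y_j(0)\geq\Lambda$ for some $j\geq l$. This contradicts (\ref{below}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{c0}]
Split $\N$ into infinitely many infinite sets, and accordingly write $y\in\ell^\infty$ as $(y^{(j)})_{j\geq1}$ with $y^{(j)}\in\ell^\infty$. Let $(q_j)$ enumerate the rational numbers and take $F_j$ from Lemma \ref{barrier} for $\varepsilon=2^{-j}$. Then
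\begin{align*}
F(t,y):=\big(F_j(t-q_j,y^{(j)})\big)_{j\geq1}
\end{align*}
maps $\R\times\ell^\infty$ into $c_0$ and satisfies $|F|_\omega\leq1$. The equation $y'=F(t,y)$ has no solution on any interval.

Let $Y$ be a closed hyperplane of $X$. There is an isomorphic embedding $\iota:c_0\rightarrow Y$. Extending the coordinate functionals by the Hahn-Banach Theorem, we obtain a bounded operator $S:Y\rightarrow\ell^\infty$ such that $S\iota$ is the inclusion of $c_0$ in $\ell^\infty$. Let $G(t,x):=\iota F(t,Sx)$. Then $|G|_\omega<\infty$. If $x$ were a solution of $x'=G(t,x)$, then $Sx$ would solve $y'=F(t,y)$. So there is none, and Lemma \ref{autonomous} applies.
\end{proof}

\begin{corollary}\label{lattice}
Let $X$ be an infinite-dimensional Banach lattice and let $\omega$ be an arbitrary modulus. Then (\ref{osgood}) holds if and only if every bounded field on $X$ with modulus $\omega$ has at least one integral curve.
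\end{corollary}

\begin{proof}
By Theorems \ref{osgood theorem}, \ref{unconditional} and \ref{c0} it suffices to find an unconditional Schauder decomposition when $X$ does not contain $c_0$. In this case the norm is order continuous and every band is a projection band, see \cite[Section 2.4]{MeyerNieberg}. Being infinite-dimensional, $X$ contains a disjoint sequence of nonzero elements. Let $P_i$ be the projections onto the bands they generate. For $x\geq0$ all finite sums of the $P_ix$ lie in $[0,x]$. By order continuity, $Px:=\sum_iP_ix$ therefore converges unconditionally for every $x\in X$. The $P_i$, together with $I-P$ if it is nonzero, form the required decomposition.
\end{proof}

\begin{example}
Theorem \ref{c0} applies to $\ell^\infty$, to $L^\infty(0,1)$ and to Koszmider's indecomposable space $C(K)$ \cite{Koszmider}. None of these has an infinite-dimensional complemented subspace with an unconditional basis; for the first two see \cite[Theorem 2.a.7]{LT}. The theorem also applies to every infinite-dimensional $C^*$-algebra, since such an algebra contains $c_0$.
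\end{example}

\begin{remark}
In Theorem \ref{main} the integral curves are confined to a meagre set. We do not know whether this set can be made empty in every infinite-dimensional Banach space, even if the field is only required to be uniformly continuous. For superreflexive spaces we also do not know whether the H\"older modulus in Theorem \ref{superreflexive} can be replaced by every modulus violating (\ref{osgood}).
\end{remark}

\end{document}
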